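\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\Cf}[1]{C${}^{#1}$}
\newcommand{\MG}{MSOL${}_G$}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\title[Nested recurrences for graph polynomials]
{Nested Recurrence Relations for Graph Polynomials on Multi-iterative Families of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotek and Makowsky proved that graph polynomials definable in Monadic Second Order Logic are \Cf{2}-finite on bi-iterative graph families, and asked for families with \Cf{r}-recurrences. We consider all families built by finitely many simultaneous recursions on clique-width operations. If the $n$-th graph has $O(n^r)$ vertices, we obtain \Cf{r}-recurrences over the integer polynomials with leading coefficient $1$; for polynomials which use sets of edges we assume bounded tree-width. Conversely, on an arbitrary sequence of graphs, \Cf{r}-recurrences for all definable polynomials force $O(n^r)$ vertices and bounded width. We also determine exactly which sequences arise, and give applications to the Tutte polynomial and the independence polynomial.
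\end{abstract}

\maketitle

\section{Introduction}

When a family of graphs is built by a recursion, its graph polynomials tend to obey one too. N.~L.~Biggs, R.~M.~Damerell and D.~A.~Sands \cite{BDS} considered families whose Tutte polynomials are C-finite, that is, satisfy a linear recurrence with constant coefficients. M.~Noy and A.~Rib\'o \cite{NR} showed that this happens whenever each graph comes from its predecessor by a fixed local modification. E.~Fischer and J.~A.~Makowsky \cite{FM} proved the corresponding result for the polynomials definable in Monadic Second Order Logic (MSOL). All these families have $O(n)$ vertices.

T.~Kotek and J.~A.~Makowsky \cite{KM} reached quadratic size with the \emph{bi-iterative families} $G_{n+1}=H(F^n(L(G_n)))$. Their main theorem states that on such a family an MSOL-polynomial is \emph{\Cf{2}-finite}, i.e.\ satisfies a linear recurrence with C-finite coefficients. It assumes that the polynomial is defined without sets of edges (an \emph{\MG-polynomial}), or that the construction uses only bounded operations. They defined \Cf{r}-finite sequences by allowing \Cf{r-1}-finite coefficients, and asked for families on which the Tutte polynomial and other MSOL-polynomials have \Cf{r}-recurrences.

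The later work known to us concerns the sequences rather than the graphs. A.~Jim\'enez-Pastor, P.~Nuspl and V.~Pillwein \cite{JNP} developed their ring theory. Nuspl and Pillwein \cite{NP} introduced the \emph{simple} \Cf{2}-finite sequences, whose recurrences have leading coefficient $1$, and with M.~Kauers \cite{KNP} they bounded the orders in the closure properties. The wider class of polynomial recursive sequences was studied by M.~Cadilhac, F.~Mazowiecki, C.~Paperman, M.~Pilipczuk and G.~S\'enizergues \cite{CMPPS}.

Section \ref{se:seq} collects what we need about \Cf{r}-finite sequences. In Section \ref{se:fam} we introduce \emph{multi-iterative families}, in which finitely many graphs and graph operations are defined by simultaneous recursion, with arbitrary nesting and branching. The logical tools are in Section \ref{se:msol}. Our main result says that the size of the graphs governs the depth of the recurrence, whatever the form of the construction.

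\begin{thm}[Informal]\label{th:1}
On a multi-iterative family with $O(n^r)$ vertices, all \MG-polynomials are simple \Cf{r}-finite over $\Z[\bar X]$. If the family has bounded tree-width, so are all MSOL-polynomials.
\end{thm}

The exact statement is Theorem \ref{th:main} in Section \ref{se:main}. It contains the theorem of \cite{KM}, and its conclusion is stronger already on bi-iterative families. Since the leading coefficient is $1$, the recurrence survives every evaluation in every commutative ring, and it can be computed without locating the zeros of a C-finite sequence.

The assumptions on size and width cannot be weakened. This follows from a converse which makes no assumption on how the graphs are built.

\begin{thm}[Informal]\label{th:2}
Let $G_n$ be any sequence of graphs. If all \MG-polynomials are \Cf{r}-finite on $G_n$, then $G_n$ has $O(n^r)$ vertices and bounded clique-width. If all MSOL-polynomials are, then $G_n$ has bounded tree-width.
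\end{thm}

Theorem \ref{th:2} is made exact and proved in Section \ref{se:conv}. The class of recurrences in Theorem \ref{th:1} cannot be narrowed either. In Section \ref{se:rep} we prove the following for a fixed multi-iterative family of trees $D^r_n$ with $\Theta(n^r)$ vertices.

\begin{thm}\label{th:3}
Let $r\ge1$ and let $R$ be a commutative ring. A sequence $a_n$ is simple \Cf{r}-finite over $R$ if and only if there are an \MG-polynomial $p$ and a tuple $\bar\xi$ over $R$ such that $a_n=p(D^r_n;\bar\xi)$ for all $n$.
\end{thm}

Section \ref{se:ex} has explicit recurrences. In particular we give, for every $r$, a family whose Tutte polynomials are \Cf{r}-finite but not \Cf{r-1}-finite, which answers the question of \cite{KM}. Open problems are in Section \ref{se:concl}.

\section{\Cf{r}-finite sequences}\label{se:seq}

Rings are commutative with $1$. Sequences are indexed by $\N=\{0,1,\ldots\}$ and are added and multiplied termwise. The shift is $(\sigma a)_n=a_{n+1}$.

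\begin{defn}
The \Cf{0}-finite and the simple \Cf{0}-finite sequences are the constant ones. Let $r\ge1$.
\begin{enumerate}
\item A sequence $a$ over a field is \emph{\Cf{r}-finite} if there are $s\ge1$ and \Cf{r-1}-finite sequences $c^{(0)},\ldots,c^{(s)}$, with $c^{(s)}$ nowhere zero, such that for all $n$
\begin{equation}\label{eq:rec}
c^{(s)}_na_{n+s}=c^{(s-1)}_na_{n+s-1}+\cdots+c^{(0)}_na_n .
\end{equation}
\item A sequence $a$ over a ring $R$ is \emph{simple \Cf{r}-finite} if Eq.~\eqref{eq:rec} holds with $c^{(s)}=1$ and with $c^{(0)},\ldots,c^{(s-1)}$ simple \Cf{r-1}-finite over $R$.
\end{enumerate}
We write $\Sim_r(R)$ for the set of simple \Cf{r}-finite sequences over $R$. For a sequence of polynomials in $\bar X$, ``\Cf{r}-finite'' refers to the field $\CC(\bar X)$.
\end{defn}

By induction on $r$, these classes increase with $r$ and are closed under $\sigma$, and a ring homomorphism $R\to R'$ maps $\Sim_r(R)$ into $\Sim_r(R')$. A recurrence of order $s$ for $\sigma a$ is a recurrence of order $s+1$ for $a$. So for $r\ge1$ it is enough to have Eq.~\eqref{eq:rec} for large $n$.

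\subsection{Linear systems}

The Noetherian argument in the next proof is that of \cite{JNP,NP}, carried out over an arbitrary ring.

\begin{lem}\label{lem:ring}
Let $r\ge0$.
\begin{enumerate}
\item $\Sim_r(R)$ is a ring. Each of its finite subsets lies in a finitely generated subring $A\subseteq\Sim_r(R)$ with $\sigma A\subseteq A$.
\item Let $v_n\in R^s$ satisfy $v_{n+1}=M_nv_n$, where the entries of the matrix sequence $M$ are in $\Sim_r(R)$. Then every $R$-linear combination of the entries of $v$ is in $\Sim_{r+1}(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is trivial for $r=0$. Assume (1) for $r$, and let $a$ be a linear combination as in (2). Choose $A$ containing its coefficients and the entries of $M$. By Hilbert's basis theorem $A$ is Noetherian. The $A$-module spanned by the entries of $v$ is finitely generated, contains $a$ and is closed under $\sigma$. Hence its submodules $Aa+A\sigma a+\cdots+A\sigma^ia$ stabilize. Thus some $\sigma^{i+1}a$ is an $A$-linear combination of $a,\ldots,\sigma^ia$, which is (2) for $r$.

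Now let $a,b\in\Sim_{r+1}(R)$. Each is an entry of a system as in (2), given by a companion matrix. Applying (2) to the direct sum and to the Kronecker product of the two systems gives $a\pm b,\ ab\in\Sim_{r+1}(R)$. Given finitely many members of $\Sim_{r+1}(R)$, choose $A\subseteq\Sim_r(R)$ containing the coefficients of their recurrences. For each member $a$, with recurrence of order $s$, adjoin $a,\ldots,\sigma^{s-1}a$ to $A$. The resulting ring is closed under $\sigma$, which is (1) for $r+1$.
\end{proof}

By listing generators of $A$, we see that any finitely many members of $\Sim_r(R)$ are entries of a sequence $y_n\in R^m$ with
\begin{equation}\label{eq:poly}
y_{n+1}=P(y_n),\qquad P\text{ a polynomial map with integer coefficients.}
\end{equation}
In particular, the members of $\Sim_r(\Z)$ are ultimately periodic modulo every positive integer. The Catalan numbers are \Cf{2}-finite and are odd exactly at the indices $2^i-1$, so they lie in no $\Sim_r(\Z)$.

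\begin{lem}\label{lem:per}
If $v_{n+1}=M_nv_n$ and $M$ is ultimately periodic, then the entries of $v$ are in $\Sim_1(R)$.
\end{lem}

\begin{proof}
Let $M_{n+d}=M_n$ for $n\ge n_0$, and put $N_n=M_{n+d-1}\cdots M_n$. For $n\ge n_0$ we have $N_{n+d}=N_n$ and $v_{n+id}=N_n^iv_n$. Let $\sum_i\chi_i\lambda^i$ be the product of the characteristic polynomials of $N_{n_0},\ldots,N_{n_0+d-1}$. It is monic, and the Cayley--Hamilton theorem gives $\sum_i\chi_iv_{n+id}=0$ for $n\ge n_0$.
\end{proof}

\begin{lem}\label{lem:quot}
Let $R$ be an integral domain. Every \Cf{r}-finite sequence $a$ over the fraction field of $R$ has the form $b/d$, where $b,d\in\Sim_r(R)$ and $d$ is nowhere zero.
\end{lem}

\begin{proof}
The case $r=0$ is clear. For $r\ge1$, by induction and Lemma \ref{lem:ring}(1), we can clear denominators in Eq.~\eqref{eq:rec} so that all $c^{(i)}$ are in $\Sim_{r-1}(R)$ and $c^{(s)}$ is still nowhere zero. Then $u_n=(a_n,\ldots,a_{n+s-1})^{tr}$ satisfies $c^{(s)}_nu_{n+1}=M_nu_n$ with $M$ over $\Sim_{r-1}(R)$. Choose $d_0\ne0$ in $R$ with $d_0u_0\in R^s$, and let $d_{n+1}=c_n^{(s)}d_n$. The vectors $v_n=d_nu_n$ satisfy $v_{n+1}=M_nv_n$. By Lemma \ref{lem:ring}(2), both $d$ and $da$ are in $\Sim_r(R)$.
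\end{proof}

\subsection{Degrees of \Cf{r}-finite sequences of polynomials}

We show that the degrees cannot grow too fast, and that if they are unbounded they cannot grow too slowly. Degrees are total degrees, with $\deg0=0$.

\begin{lem}\label{lem:deg}
If $a_n\in\CC[\bar X]$ is \Cf{r}-finite, then $\deg a_n=O(n^r)$.
\end{lem}

\begin{proof}
For $a\in\Sim_r(\CC[\bar X])$ use induction on $r$: by Eq.~\eqref{eq:rec}, the quantity $\max_{i\le n}\deg a_i$ increases by $O(n^{r-1})$ at step $n$. In general Lemma \ref{lem:quot} gives $a_nd_n=b_n$ in $\CC[\bar X]$ with $d_n\neq0$, so $\deg a_n\le\deg b_n=O(n^r)$.
\end{proof}

The next lemma is known, with explicit bounds; see D.~Novikov and S.~Yakovenko \cite{NY}. The form we need has a short proof.

\begin{lem}\label{lem:zero}
There is a computable function $B$ with the following property. Let $K$ be a field of characteristic $0$ and let $m'\le m$. Let $\phi:K^{m'}\to K^{m'}$ and $f:K^{m'}\to K$ be polynomial maps of degree at most $m$, and let $x\in K^{m'}$. If $f(\phi^n(x))=0$ for all $n\le B(m)$, then $f(\phi^n(x))=0$ for all $n$.
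\end{lem}

\begin{proof}
We may take $m'=m$ and $K$ algebraically closed. Let $Z_i$ be the set of $x$ with $f(\phi^n(x))=0$ for all $n\le i$. Since $Z_{i+1}=Z_0\cap\phi^{-1}(Z_i)$, an equality $Z_i=Z_{i+1}$ implies $Z_i=Z_j$ for all $j\ge i$. Regard the coefficients of $\phi$ and $f$ as new constant symbols. By Hilbert's basis theorem, the first order sentences $Z_i\ne Z_{i+1}$, $i\in\N$, are jointly inconsistent with the theory of algebraically closed fields of characteristic $0$. By compactness, there is an $i$ for which this theory proves $Z_i=Z_{i+1}$. We find such an $i$ by enumerating proofs, and call it $B(m)$.
\end{proof}

The following gap property is in the spirit of the height gap theorem of J.~P.~Bell, F.~Hu and M.~Satriano \cite{BHS}.

\begin{lem}[Degree gap]\label{lem:gap}
There is a computable non-decreasing function $\beta$ with the following property. If $a_n\in\CC[X]$ is \Cf{r}-finite for some $r$ and has unbounded degree, then for every large enough $j$ there is an $n\le\beta(j)$ with $\deg a_n\ge j$.
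\end{lem}

\begin{proof}
Let $\beta(j)=\max_{i\le j^2}B(i)$. Write $a=b/d$ as in Lemma \ref{lem:quot} with $R=\CC[X]$. Let $b$ and $d$ be entries of $y_n\in\CC[X]^m$ as in Eq.~\eqref{eq:poly}. Choose $\xi\in\CC$ which is not a root of any $d_n$, nor of any derivative $a_n^{(j)}$ other than the zero polynomial. Only countably many values are excluded. For $j\ge1$ we then have $\deg a_n\ge j$ if and only if $a_n^{(j)}(\xi)\ne0$.

Fix $j\ge 1$, and let $x_n\in\CC^{m(j+1)}$ list the Taylor coefficients at $\xi$, up to order $j$, of the entries of $y_n$. Reducing Eq.~\eqref{eq:poly} modulo $(X-\xi)^{j+1}$ gives $x_{n+1}=\phi(x_n)$ for a polynomial map $\phi$ of degree at most $\deg P$. By the quotient rule there is a polynomial $f$ of degree at most $j+1$, independent of $n$, with
\[
f(x_n)=d_n(\xi)^{j+1}\,a_n^{(j)}(\xi).
\]
Since the degrees are unbounded, this is non-zero for some $n$. For large $j$ both $m(j+1)$ and $\deg P$ are at most $j^2$. By Lemma \ref{lem:zero}, it is then non-zero for some $n\le B(j^2)$.
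\end{proof}

\section{Multi-iterative graph families}\label{se:fam}

Graphs are finite and simple and, as in \cite{KM}, their vertices are linearly ordered. A \emph{$k$-graph} is a graph in which each vertex has one of the labels $1,\ldots,k$.

\begin{defn}[Basic operations]
The \emph{basic operations} on $k$-graphs are:
\begin{enumerate}
\item every $k$-graph, as a constant;
\item the disjoint union $G\sqcup G'$, in which $G$ precedes $G'$ in the order;
\item $\rho_{i\to j}$, which changes every label $i$ to $j$;
\item $\eta_{i,j}$ and $\delta_{i,j}$, which add, respectively delete, all edges between vertices labeled $i$ and vertices labeled $j$;
\item $\eta^b_{i,j}$, which acts as $\eta_{i,j}$ if at most $b$ vertices are labeled $i$ or $j$, and as the identity otherwise.
\end{enumerate}
\end{defn}

Let $\bullet_i$ be a single vertex labeled $i$, and let $Add_i(G)=G\sqcup\bullet_i$. An \emph{elementary operation} is a composition of operations $Add_i$ and unary basic operations. The \emph{bi-iterative families} of \cite{KM} are given by a $k$-graph $G_0$ and $G_{n+1}=H(F^n(L(G_n)))$, with $F,H,L$ elementary. Such a family is \emph{bounded} if $F,H,L$ do not use any $\eta_{i,j}$.

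Here the operation $F^n$ is itself defined by recursion on $n$. We allow any finite number of such recursions, which may refer to each other. A term is \emph{linear in $x_1,\ldots,x_a$} if each of these variables occurs in it exactly once, and no other variable occurs.

\begin{defn}[Multi-iterative families]
A \emph{scheme} is a finite set $\Sigma$ of function symbols together with two terms for each $f\in\Sigma$, both linear in $x_1,\ldots,x_a$, where $a\ge0$ is the arity of $f$:
\begin{enumerate}
\item an \emph{initial term}, built from basic operations;
\item a \emph{step term}, built from basic operations and symbols of $\Sigma$.
\end{enumerate}
The operation $f_0$ on $k$-graphs is given by the initial term. The operation $f_{n+1}$ is given by the step term, with each $g\in\Sigma$ read as $g_n$. A family $G_n$ is \emph{multi-iterative} if, for some scheme and some symbol $g$ of arity $0$, each $G_n$ is the underlying graph of $g_n$.
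\end{defn}

The values at time $n$ of any term without variables form a multi-iterative family as well. Indeed, we can add a symbol for the term, and get its initial and step terms by substituting those of the symbols occurring in it.

\begin{example}\label{ex:fam}~
\begin{enumerate}
\item \emph{Nested iteration.} Let $F$, $H_j$, $L_j$ be elementary. Put $f^0_n=F$ for all $n$, and for $1\le j\le r$ put
\[
f^j_0(x)=x,\qquad f^j_{n+1}(x)=H_j\bigl(f^{j-1}_n(L_j(f^j_n(x)))\bigr).
\]
By induction $f^j_n$ adds $O(n^j)$ vertices, so $f^r_n(G_0)$ has $O(n^r)$ vertices. If all $H_j$ and $L_j$ are the identity, then $f^r_n=F^{\binom nr}$.
\item \emph{The trees $D^r_n$.} Let $D^0_n=D^r_0=\bullet_1$, and for $r\ge1$ let
\[
D^r_{n+1}=\rho_{3\to2}\,\eta_{1,3}\bigl(D^r_n\sqcup\rho_{1\to3}(D^{r-1}_n)\bigr).
\]
The root of $D^r_n$ is its first vertex, and is the only one labeled $1$. The subtrees below the root are $D^{r-1}_0,\ldots,D^{r-1}_{n-1}$, in this order. There are $\sum_{j\le r}\binom nj$ vertices.
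\item \emph{The cones $\widehat D^r_n$.} These are obtained by adding to $D^r_n$ a vertex adjacent to all others, which is an elementary operation. They have tree-width at most $2$.
\item \emph{Complete binary trees.} Take $g_0=\bullet_1$ and
$g_{n+1}=\rho_{3\to2}\,\eta_{1,3}(\bullet_1\sqcup\rho_{1\to3}(g_n\sqcup g_n))$. This family has exponential size.
\end{enumerate}
\end{example}

\begin{lem}\label{lem:bi}
Every bi-iterative family is multi-iterative and has $O(n^2)$ vertices. If it is bounded, then it has bounded tree-width.
\end{lem}

\begin{proof}
For the first claim take $r=2$, $H_1=L_1=id$, $H_2=H$ and $L_2=L$ in Example \ref{ex:fam}(1).

For the second, let $b$ be at least every bound occurring in $F,H,L$. Let $G_0=J_0,J_1,\ldots,J_N=G_n$ be the $k$-graphs obtained by applying one operation at a time. Let the $i$-th bag consist of $V(G_0)$, the vertex created at step $i$ if there is one, and the vertices whose label class in $J_i$ has at most $b$ elements. The label class containing a given vertex never shrinks, so the bags containing that vertex are consecutive. An edge created at step $i$ has both ends in the $i$-th bag. We obtain a path decomposition of $G_n$ with bags of size at most $|V(G_0)|+kb+1$.
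\end{proof}

\section{Graph polynomials and MSOL}\label{se:msol}

\subsection{MSOL-polynomials}

Formulas of MSOL have variables for vertices, sets of vertices and sets of edges. The atomic formulas express equality, adjacency, order and membership. \MG{} is the fragment without variables for sets of edges. Because of the order, counting modulo a fixed number is expressible in \MG. See \cite{CE} for background, and for tree-width and clique-width.

An \emph{MSOL-polynomial} has the form
\begin{equation}\label{eq:msol}
p(G;\bar X)=\sum_{\bar W\,:\,G\models\Phi(\bar W)}X_1^{|W_1|}\cdots X_\ell^{|W_\ell|},
\end{equation}
where $\Phi$ is an MSOL formula and each $W_i$ ranges over sets of vertices or over sets of edges. It is an \emph{\MG-polynomial} if no sets of edges are involved. The normal form of \cite{KM} also allows sets which carry no indeterminate. This amounts to substituting $1$, and substitutions preserve simple \Cf{r}-finiteness.

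The independence polynomial $I(G;x)=\sum_{U\text{ independent}}x^{|U|}$ is an \MG-polynomial. Let $\kappa(A)$ be the number of components of $(V,A)$. The dichromatic and Tutte polynomials are
\begin{align*}
Z(G;q,v)&=\sum_{A\subseteq E}q^{\kappa(A)}v^{|A|},\\
T(G;x,y)&=\sum_{A\subseteq E}(x-1)^{\kappa(A)-\kappa(E)}(y-1)^{|A|+\kappa(A)-|V|}.
\end{align*}
Both are obtained from MSOL-polynomials by substitution, since each exponent is the size of a set definable from $A$. Namely, $\kappa(A)$ counts the vertices which are first in their component of $(V,A)$, and $\kappa(A)-\kappa(E)$ counts those among them which are not first in their component of $G$. The number $|A|+\kappa(A)-|V|$ counts the edges of $A$ whose ends are joined by a path of lexicographically smaller edges of $A$.

\subsection{A multilinear Feferman--Vaught lemma}

Consider $k$-graphs with $\ell$ distinguished sets of vertices. The \emph{$m$-type} of such a structure is the set of \MG{} sentences of quantifier rank at most $m$ which it satisfies, where labels and distinguished sets are unary predicates. We use the following classical facts.

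\begin{thm}[see \cite{Mak}]\label{th:fv}
For fixed $k,\ell,m$ there are finitely many $m$-types. The $m$-type of an ordered disjoint union is determined by the $m$-types of the two summands. The $m$-type of the image of a structure under an operation defined by quantifier-free formulas is determined by the $m$-type of the structure.
\end{thm}

For a term $t$, let $\nu(t)$ be the total number of vertices in its constants, counted with multiplicity. The next lemma is a version of the splitting theorem of \cite{Mak}, which is also used in \cite{FM,KM}. Part (3) will let us ignore how often the operations which create no vertices are repeated.

\begin{lem}\label{lem:transfer}
Let $p$ be an \MG-polynomial, let $R=\Z[\bar X]$, and let $\Omega$ be a finite set of basic operations. There are a finite set $Q$, a vector $z(G)\in R^Q$ for each $k$-graph $G$, and a multilinear map $[\omega]:(R^Q)^a\to R^Q$ for each $\omega\in\Omega$ of arity $a$, such that:
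\begin{enumerate}
\item $p(G)$ is the sum of a fixed set of entries of $z(G)$;
\item $z(\omega(G_1,\ldots,G_a))=[\omega](z(G_1),\ldots,z(G_a))$;
\item if $[t]$ denotes the multilinear map obtained by composing the $[\omega]$ along a linear term $t$ over $\Omega$, then terms with a given number of variables and a given value of $\nu(t)$ yield only finitely many maps $[t]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be as in Eq.~\eqref{eq:msol}. Let $m$ exceed the quantifier rank of $\Phi$ and every bound $b$ occurring in $\Omega$. Let $Q$ be the set of $m$-types, and let $e_\pi$, $\pi\in Q$, be the standard basis of $R^Q$. Put
\[
z(G)=\sum_{W_1,\ldots,W_\ell\subseteq V(G)}X_1^{|W_1|}\cdots X_\ell^{|W_\ell|}\;e_{\mathrm{type}(G,\bar W)} .
\]
Summing the entries at the types containing $\Phi$ gives (1).

For a constant $G$ put $[G]=z(G)$. Every other $\omega\in\Omega$ induces a function on types by Theorem \ref{th:fv}. For $\eta^b_{i,j}$ this uses that the type tells whether at most $b$ vertices are labeled $i$ or $j$. Let $[\omega]$ act on tuples of basis vectors by this function. Then (2) holds, because unary operations keep the vertex set, and a tuple of subsets of $G\sqcup G'$ is a pair of tuples whose monomials multiply.

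By induction on the linear term $t$, the map $[t]$ sends each tuple of basis vectors to a sum of $2^{\ell\nu(t)}$ vectors, each of them a basis vector times a monomial of degree at most $\ell\nu(t)$. This gives (3).
\end{proof}

\subsection{Eliminating sets of edges}

B.~Courcelle \cite{Cou} showed that quantifiers over sets of edges can be eliminated on uniformly sparse graphs. We need a version which preserves the number of solutions and their sizes.

\begin{lem}\label{lem:edges}
For every MSOL-polynomial $p$ and every $w\geq 1$ there is an \MG-polynomial which, after some of its indeterminates are identified, agrees with $p$ on all graphs of tree-width at most $w$.
\end{lem}

\begin{proof}
Let $s=3\binom{w+1}2$. Call a tuple $(A_1,A_1',\ldots,A_s,A_s')$ of sets of vertices a \emph{frame} if every $u\in A_i$ has exactly one neighbor $h_i(u)$ in $A_i'$, and $(i,u)\mapsto\{u,h_i(u)\}$ is a bijection from $\{(i,u):u\in A_i\}$ onto $E$. This is a first order condition.

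A graph $G$ of tree-width at most $w$ has a frame. Indeed, $G$ is a spanning subgraph of a chordal graph with a proper $(w+1)$-coloring. A bipartite chordal graph is a forest, so any two color classes induce a forest in $G$. These $\binom{w+1}{2}$ forests partition $E$. Choose a root in each of their components. For each forest and each $j\in\Z/3\Z$, let $A$ consist of the non-roots of depth $j$ modulo $3$, and $A'$ of the vertices of depth $j-1$ modulo $3$. The only neighbor in $A'$ of a vertex of $A$ is its parent, so these pairs form a frame.

The order of the vertices induces a definable lexicographic order on tuples of sets. Hence the least frame is definable in \MG. Relative to it, the sets of edges $B$ correspond bijectively to the tuples $(U_1,\ldots,U_s)$ with $U_i\subseteq A_i$, and $|B|=\sum_i|U_i|$. Moreover, $\{x,y\}\in B$ holds if and only if $x$ and $y$ are adjacent and
\[
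\bigvee_{i}\bigl((x\in U_i\wedge y\in A_i')\vee(y\in U_i\wedge x\in A_i')\bigr).
\]
Replace every variable $B$ of $\Phi$, free or bound, by such a tuple, and quantify existentially over the least frame. For free $B$, identify the indeterminates of $U_1,\ldots,U_s$ with that of $B$.
\end{proof}

\section{Statement and proof of Theorem \ref{th:1}}\label{se:main}

\begin{thm}\label{th:main}
Let $r\ge1$, let $G_n$ be a multi-iterative family with $|V(G_n)|=O(n^r)$, and let $p$ be an MSOL-polynomial. Suppose that $p$ is an \MG-polynomial or that the $G_n$ have bounded tree-width. Then $p(G_n;\bar X)$ is simple \Cf{r}-finite over $\Z[\bar X]$.
\end{thm}

By Lemma \ref{lem:bi}, the main theorem of \cite{KM} follows from the case $r=2$.

A scheme leads at first to a non-linear system of recurrences, since a step term may contain many symbols. We shall use the bound on the size to split this system into linear layers. The argument is modeled on the classical analysis of growth functions of iterated morphisms, see \cite{SS}. It needs one estimate.

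\begin{lem}\label{lem:sum}
Let $j\ge1$ and let $u_n\ge0$ be a C-finite sequence of real numbers. If $u_0+\cdots+u_n=O(n^j)$, then $u_n=O(n^{j-1})$.
\end{lem}

\begin{proof}
The function $U(z)=\sum u_nz^n$ is rational, and the coefficients of $U(z)/(1-z)$ are $O(n^j)$. So for $|z|<1$ the series converges and $|U(z)|\le U(|z|)=O((1-|z|)^{-j})$. Thus $U$ has no poles inside the unit circle, and its poles on the circle have order at most $j$. The claim follows by partial fractions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:edges} we may assume that $p$ is an \MG-polynomial. Let $\Sigma$ be a scheme for the family, and apply Lemma \ref{lem:transfer} to the basic operations occurring in it. We may assume that step terms contain no basic operations. To achieve this, replace each such operation $\omega$ by a new symbol $f$ with initial term $\omega(\bar x)$ and step term $f(\bar x)$.

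Unfolding the recursion expresses $f_n$ by a linear term $t_n(f)$ in basic operations. Put
\[
\tau_n(f)=[t_n(f)],\qquad \nu_n(f)=\nu(t_n(f)).
\]
We view $\tau_n(f)$ as a finite array over $R=\Z[\bar X]$. Form a directed multigraph on $\Sigma$ with one arc $f\to g$ for each occurrence of $g$ in the step term of $f$. Since all terms are linear,
\begin{equation}\label{eq:size}
\nu_{n+1}(f)=\sum_{f\to g}\nu_n(g).
\end{equation}
In particular each sequence $\nu_n(f)$ is C-finite. The map $\tau_{n+1}(f)$ is the composition of the multilinear maps $\tau_n(g)$ along the step term of $f$. Therefore:
\begin{itemize}
\item[$(*)$] Each entry of $\tau_{n+1}(f)$ is a fixed sum of products, and each product has exactly one factor for each arc $f\to g$, namely an entry of $\tau_n(g)$.
\end{itemize}

Let $\Sigma_j=\{f\in\Sigma:\nu_n(f)=O(n^j)\}$. By Eq.~\eqref{eq:size}, no arc leaves $\Sigma_j$. We prove by induction on $j$ that for $f\in\Sigma_j$ the entries of $\tau_n(f)$ are ultimately periodic if $j=0$, and are in $\Sim_j(R)$ if $j\ge1$.

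Let $j=0$. By Lemma \ref{lem:transfer}(3), the tuple $(\tau_n(f))_{f\in\Sigma_0}$ takes finitely many values. By $(*)$ each value determines the next, so the sequence of tuples is ultimately periodic.

Let $j\ge1$, and suppose first that $f\in\Sigma_j$ lies on a directed cycle
\[
f=f^0\to f^1\to\cdots\to f^d=f^0 .
\]
All $f^i$ are in $\Sigma_j$. Let $f^i\to g$ be any arc other than the $d$ arcs of the cycle; it may be parallel to one of them. Applying Eq.~\eqref{eq:size} once around the cycle gives
\[
\nu_{n+d}(f^i)\ \ge\ \nu_{n+d-1}(f^{i+1})+\nu_{n+d-1}(g)\ \ge\ \nu_n(f^i)+\nu_{n+d-1}(g).
\]
Summing over $n\le N$, we get
\[
\sum_{n=0}^N\nu_{n+d-1}(g)\ \le\ \nu_{N+1}(f^i)+\cdots+\nu_{N+d}(f^i)=O(N^j).
\]
By Lemma \ref{lem:sum}, $g\in\Sigma_{j-1}$. Now let the vector $v_n$ list all entries of $\tau_n(f^0),\ldots,\tau_n(f^{d-1})$. By $(*)$ we have $v_{n+1}=M_nv_n$, where each entry of $M_n$ is a fixed integer polynomial in entries of the arrays $\tau_n(g)$, $g\in\Sigma_{j-1}$. If $j=1$, then $M$ is ultimately periodic and Lemma \ref{lem:per} applies. If $j\ge2$, then the entries of $M$ are in the ring $\Sim_{j-1}(R)$ and Lemma \ref{lem:ring}(2) applies. In both cases the entries of $v$ are in $\Sim_j(R)$.

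For the remaining $f\in\Sigma_j$ we use a second induction, on the number of symbols reachable from $f$, including $f$. If $f$ is on no cycle and $f\to g$, then this number is smaller for $g$. So the entries of $\tau_n(g)$ are in $\Sim_j(R)$. By $(*)$ the same holds for $\tau_{n+1}(f)$, and hence for $\tau_n(f)$. This completes the induction on $j$.

The symbol $g$ which defines $G_n$ lies in $\Sigma_r$, and $\tau_n(g)=z(g_n)$ by Lemma \ref{lem:transfer}(2). So $p(G_n)$ is a sum of members of $\Sim_r(R)$.
\end{proof}

\begin{cor}\label{cor:eff}
A simple \Cf{r}-recurrence as in Theorem \ref{th:main}, with the recurrences of its coefficients at all levels and all initial values, can be computed from $r$, the scheme, the formula of $p$ and, if $p$ uses sets of edges, a bound on the tree-width.
\end{cor}

\begin{proof}
Lemma \ref{lem:edges} is effective. In Lemma \ref{lem:transfer} we may restrict $Q$ to the types generated from the constants of the scheme by its operations. Equality of the $m$-types of two finite structures is decidable, so these types and the maps $[\omega]$ can be computed by keeping one representative for each type. By $(*)$ we obtain a system of the form \eqref{eq:poly} in which $p(G_n)$ is a sum of entries.

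Enumerate all descriptions of members of $\Sim_r(\Z[\bar X])$ by recurrences and initial values. Each of them also gives a system \eqref{eq:poly}. Lemma \ref{lem:zero}, applied over $\Q(\bar X)$ to the two systems together, decides whether the described sequence equals $p(G_n)$. By Theorem \ref{th:main} the search ends.
\end{proof}

\section{Statement and proof of Theorem \ref{th:2}}\label{se:conv}

Three fixed polynomials suffice for the converse. One of them is the \MG-polynomial $X^{|V(G)|}$.

\begin{thm}\label{th:conv}
There are an \MG-polynomial $p_{cw}(G;X)$ and an MSOL-polynomial $p_{tw}(G;X)$ with the following properties. Let $G_n$ be any sequence of graphs such that $X^{|V(G_n)|}$ is \Cf{r}-finite. Then:
\begin{enumerate}
\item $|V(G_n)|=O(n^r)$;
\item if $p_{cw}(G_n)$ is \Cf{r'}-finite for some $r'$, the $G_n$ have bounded clique-width;
\item if $p_{tw}(G_n)$ is \Cf{r'}-finite for some $r'$, the $G_n$ have bounded tree-width.
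\end{enumerate}
\end{thm}

We construct polynomials whose degree is unbounded on every class of unbounded width, but grows more slowly than Lemma \ref{lem:gap} permits. For this we draw computations on grids, as D.~Seese \cite{See} did to prove undecidability results.

A \emph{transduction} consists of a number $c$ and formulas with set parameters. For each graph $G$ and each admissible value of the parameters, the formulas define the vertices and edges of a graph $H$ with $V(H)\subseteq V(G)\times\{1,\ldots,c\}$. We call $H$ an \emph{image} of $G$. An \MG{} formula about $H$ which does not use the order translates into a formula about $G$ and the parameters, with each subset of $V(H)$ represented by $c$ subsets of $V(G)$; see \cite{CE}.

\begin{thm}[\cite{CO}, \cite{RS}]\label{th:grids}~
\begin{enumerate}
\item There is a transduction given by \MG{} formulas under which every class of unbounded clique-width has arbitrarily large square grids among its images.
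\item There is a transduction given by MSOL formulas with the same property for every class of unbounded tree-width.
\end{enumerate}
\end{thm}

Part (1) is due to B.~Courcelle and S.~Oum \cite{CO}. Their formulas use a parity predicate, which we express by means of the order. Part (2) follows from the grid minor theorem of N.~Robertson and P.~D.~Seymour \cite{RS}, since one transduction produces all minors of a graph. Both parts are stated in this form in \cite[Lemmas 20 and 21]{PP}.

\begin{lem}\label{lem:slow}
For every computable $\gamma:\N\to\N$ there is an \MG{} formula $\theta(U)$, not using the order, such that:
\begin{enumerate}
\item if $H\models\theta(U)$, then $|V(H)|\ge\gamma(|U|)$;
\item for each $j$, every large enough square grid has a set $U$ of size $j$ satisfying $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a deterministic Turing machine with a one-way infinite tape which halts on each input $1^j$, after at least $\gamma(j)$ steps. The formula $\theta$ guesses for every vertex a color in $(\Z/3\Z)^2$ and a tape symbol, possibly marked with a state. An ordered pair of adjacent vertices is a \emph{horizontal arc} if the color increases by $(1,0)$ along it, and a \emph{vertical arc} if it increases by $(0,1)$. The formula requires:
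\begin{itemize}
\item The horizontal arcs form disjoint directed paths covering all vertices. We call these paths rows.
\item The vertical arcs leaving a row, if there are any, form an isomorphism of this directed path onto another row, its successor.
\item Each row spells a configuration. Its successor, if any, spells the next configuration, where a halting configuration is repeated.
\item Some row spells an initial configuration on a word of $1$s whose cells are exactly $U$, and a halting row is reachable from it by vertical arcs.
\end{itemize}
These conditions involve only reachability and local checks, so they are expressible in \MG. If they hold, then all configurations of the run on $1^{|U|}$ appear as rows. These configurations are pairwise distinct because the machine halts, which gives (1). For (2), color the grid by its coordinates modulo $3$ and write the run on $1^j$ into its rows.
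\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Part (1) follows from Lemma \ref{lem:deg}. Fix $C$ with $|V(G_n)|\le C(n+1)^r$.

Let $\beta$ be as in Lemma \ref{lem:gap}, and take $\theta$ from Lemma \ref{lem:slow} for the increasing function $\gamma(j)=2^{\beta(j)+j}$. Take either transduction of Theorem \ref{th:grids}. Let $\psi(U)$ say that for some admissible value of the parameters, the image $H$ has a set $U'\subseteq V(H)$ which satisfies $\theta$ and whose projection to $V(G)$ is $U$. Define
\[
p(G;X)=\sum_{U\,:\,G\models\psi(U)}X^{|U|}.
\]
The first transduction gives $p_{cw}$ and the second gives $p_{tw}$.

Suppose that the corresponding width is unbounded on $G_n$, and that $p(G_n)$ is \Cf{r'}-finite. By Theorem \ref{th:grids} and Lemma \ref{lem:slow}(2), arbitrarily large sets $U'$ occur. Since $|U|\ge|U'|/c$, the degree of $p(G_n)$ is unbounded. By Lemma \ref{lem:gap}, for every large $j$ there is an $n\le\beta(j)$ with $\deg p(G_n)\ge j$. So some image $H$ of this $G_n$ satisfies $\theta(U')$ with $|U'|\ge j$. By Lemma \ref{lem:slow}(1),
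\[
2^{\beta(j)+j}\ \le\ |V(H)|\ \le\ c\,|V(G_n)|\ \le\ c\,C\,(\beta(j)+1)^r .
\]
This fails for large $j$, because $(x+1)^r2^{-x}$ is bounded for $x\ge0$.
\end{proof}

For multi-iterative families we now have necessary and sufficient conditions.

\begin{cor}\label{cor:iff}
Let $G_n$ be multi-iterative and let $r\ge1$.
\begin{enumerate}
\item All \MG-polynomials are \Cf{r}-finite on $G_n$ if and only if $|V(G_n)|=O(n^r)$.
\item All MSOL-polynomials are \Cf{r}-finite on $G_n$ if and only if $|V(G_n)|=O(n^r)$ and the tree-width is bounded.
\item If the $G_n$ have bounded tree-width and no isolated vertices, then $T(G_n;x,y)$ is \Cf{r}-finite if and only if $|V(G_n)|=O(n^r)$.
\end{enumerate}
All three statements also hold with ``simple \Cf{r}-finite over $\Z[\bar X]$'' in place of ``\Cf{r}-finite''.
\end{cor}

\begin{proof}
Theorem \ref{th:main} gives sufficiency, with simple recurrences. Theorem \ref{th:conv} gives necessity in (1) and (2). In (3), the degree of $T$ in $x$ is $|V|-\kappa(E)\ge|V|/2$, so Lemma \ref{lem:deg} applies.
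\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{se:rep}

Kotek and Makowsky \cite{KM10} represented C-finite sequences by MSOL-definable sums over linear orders, by summing over the paths through a recurrence. We apply this idea at each level of the tree $D^r_n$.

\begin{proof}[Proof of Theorem \ref{th:3}]
Every sequence $p(D^r_n;\bar\xi)$ is in $\Sim_r(R)$ by Theorem \ref{th:main} and substitution.

For the converse, we show by induction on $r\ge0$ that for each $a\in\Sim_r(R)$ there are a finite set $\Gamma$ of colors, weights $w:\Gamma\to R$, and an \MG{} sentence $\Psi$ about $\Gamma$-colored graphs, such that
\begin{equation}\label{eq:col}
a_n=\sum_{\chi\,:\,(D^r_n,\chi)\models\Psi}\ \prod_{u\in V(D^r_n)}w(\chi(u)).
\end{equation}
Here $\chi$ ranges over maps $V(D^r_n)\to\Gamma$. The right hand side is an evaluation of an \MG-polynomial whose sets $W_i$ are the color classes.

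For $r=0$ use a single color of weight $a_0$. For $r\ge1$, the companion matrix of the recurrence gives $a_n=(M_{n-1}\cdots M_0v)[1]$, where $v\in R^s$ and each entry $M[y,x]$ is in $\Sim_{r-1}(R)$. By induction, $M[y,x]$ is represented on the trees $D^{r-1}_n$ by some $(\Gamma_{yx},w_{yx},\Psi_{yx})$. Let $\Gamma$ be the disjoint union of $\{1,\ldots,s\}$ and all the $\Gamma_{yx}$. Let $w$ extend the $w_{yx}$, with $w(x)=v[x]$ for $x\in\{1,\ldots,s\}$.

Deleting the first vertex of $D^r_n$ leaves the components $D^{r-1}_0,\ldots,D^{r-1}_{n-1}$, which are consecutive intervals of the order. Let $\Psi$ say:
\begin{itemize}
\item the first vertex has a color $x_0\in\{1,\ldots,s\}$;
\item each of these components is colored from a single $\Gamma_{yx}$ and satisfies $\Psi_{yx}$;
\item the pairs $(y,x)$ of the components, in order, have the form $(x_1,x_0)$, $(x_2,x_1),\ldots,(x_n,x_{n-1})$, and $x_n=1$.
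\end{itemize}
The second condition is expressed by relativizing $\Psi_{yx}$. The third concerns only the root, the first and last components, and pairs of consecutive components. So $\Psi$ is an \MG{} sentence independent of $n$. The right hand side of Eq.~\eqref{eq:col} equals
\[
\sum_{x_0,\ldots,x_n\,:\,x_n=1}v[x_0]\prod_{i=0}^{n-1}M_i[x_{i+1},x_i]=a_n. \qedhere
\]
\end{proof}

Together with Lemma \ref{lem:quot}, this shows that every \Cf{r}-finite sequence over a field is a quotient of two evaluations of \MG-polynomials on $D^r_n$.

\section{Examples}\label{se:ex}

\subsection{The independence polynomial on $D^r_n$}

Write $I^r_n=I(D^r_n;x)=A^r_n+B^r_n$, where $A^r_n$ accounts for the independent sets containing the root and $B^r_n$ for the others. If $r=0$ or $n=0$, then $A^r_n=x$ and $B^r_n=1$. Attaching $D^{r-1}_n$ to the root gives
\[
A^r_{n+1}=B^{r-1}_nA^r_n,\qquad B^r_{n+1}=I^{r-1}_nB^r_n .
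\]
So $A^r$ and $B^r$ are in $\Sim_r(\Z[x])$, and $I^r_{n+1}-B^{r-1}_nI^r_n=A^{r-1}_nB^r_n$. For $r\ge2$, the last expression is multiplied by $B^{r-2}_nI^{r-1}_n$ when $n$ increases by one. This yields the simple \Cf{r}-recurrence
\[
I^r_{n+2}=\bigl(B^{r-1}_{n+1}+B^{r-2}_nI^{r-1}_n\bigr)I^r_{n+1}-B^{r-2}_nB^{r-1}_nI^{r-1}_n\,I^r_n .
\]
At $x=1$ we get the numbers of independent sets:
\[
I^2_n:\ 2,\ 3,\ 8,\ 38,\ 334,\ldots\qquad\quad I^3_n:\ 2,\ 3,\ 8,\ 60,\ 2184,\ 706416,\ldots
\]

\subsection{The Tutte and dichromatic polynomials on $\widehat D^r_n$}

The cones $\widehat D^r_n$ are connected, have tree-width at most $2$, and have $\Theta(n^r)$ vertices. By Corollary \ref{cor:iff}(3) and Lemma \ref{lem:deg}, for every $r\ge1$ the sequence $T(\widehat D^r_n;x,y)$ is simple \Cf{r}-finite and is not \Cf{r-1}-finite.

We give an explicit recurrence for $Z_n=Z(\widehat D^r_n;q,v)$. For a positive integer $q$, the value $Z(G;q,v)$ is the sum over all $q$-colorings of $(1+v)^\mu$, where $\mu$ is the number of monochromatic edges. Fix the color of the added vertex. Let $Y^r_n$ be the sum over the colorings in which the root has that color, and $N^r_n$ the sum over those in which it has a given other color. Then $Z_n=q(Y^r_n+(q-1)N^r_n)$. If $r=0$ or $n=0$, then $Y^r_n=1+v$ and $N^r_n=1$. For $r\ge1$ we have $Y^r_{n+1}=\alpha_nY^r_n$ and $N^r_{n+1}=\alpha'_nN^r_n$, where
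\[
\alpha_n=(1+v)Y^{r-1}_n+(q-1)N^{r-1}_n,\qquad \alpha'_n=Y^{r-1}_n+(q-1+v)N^{r-1}_n .
\]
These identities hold for all integers $q\ge2$, and hence as identities of polynomials. Put $\Delta_n=Y^{r-1}_n-N^{r-1}_n$. Then $\alpha_n-\alpha'_n=v\Delta_n$ and $Z_{n+1}-\alpha'_nZ_n=qv\Delta_nY^r_n$, so
\[
\Delta_nZ_{n+2}=\bigl(\Delta_n\alpha'_{n+1}+\Delta_{n+1}\alpha_n\bigr)Z_{n+1}-\Delta_{n+1}\alpha_n\alpha'_n\,Z_n .
\]
By induction on $r$, the coefficients are in $\Sim_{r-1}(\Z[q,v])$ and $\Delta_n$ is positive at $q=2$, $v=1$. So this is a \Cf{r}-recurrence. Theorem \ref{th:main} guarantees another one with leading coefficient $1$.

\subsection{Two families without recurrences}

The cliques $K_n$ are multi-iterative and have $n$ vertices, but unbounded tree-width. The disjoint union $nP_n$ of $n$ paths on $n$ vertices has $n^2$ vertices and tree-width at most $1$. Let $p$ be the \MG-polynomial $\sum_UX^{|U|}$, where $U$ meets each component in exactly one vertex. We claim that neither $T(K_n;x,y)$ nor $p(nP_n;X)$ is \Cf{r}-finite for any $r$.

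Let $u_n$ be $n^2T(K_n;x,y)$ or $p(nP_n;X)$. For $n\geq1$, setting all indeterminates to $1$ turns $u_n$ into $n^n$, in the first case by Cayley's formula. If the claim fails, then $u=b/d$ with $b,d$ as in Lemma \ref{lem:quot}. By Eq.~\eqref{eq:poly}, the terms $u_n,\ldots,u_{n+m}$ are the values at $y_n$ of $m+1$ rational functions over $\Q$ in $m$ variables, whose denominators do not vanish at $y_n$. These functions are algebraically dependent over $\Q$. Hence some non-zero polynomial over $\Q$ vanishes at $(n^n,\ldots,(n+m)^{n+m})$ for all $n\ge1$, and an extra linear factor covers $n=0$. Cadilhac et al.\ \cite[Section 5]{CMPPS} proved that no such polynomial exists.

In particular, $nP_n$ is not multi-iterative. It could be generated with the non-linear step $f_{n+1}(x)=f_n(x)\sqcup x$, so Theorem \ref{th:main} needs the linearity of the terms in a scheme.

\section{Conclusion and further research}\label{se:concl}

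On a multi-iterative family, all MSOL-polynomials are \Cf{r}-finite exactly when the family has $O(n^r)$ vertices and bounded tree-width. The recurrences can then be chosen simple and integral, and every simple \Cf{r}-finite sequence arises from such a family by evaluation. Our proof gives no explicit bound on the order of the recurrences.

For arbitrary families the two conditions remain necessary, but $nP_n$ shows that they are not sufficient. We do not have a full characterization in that generality.

\begin{problem}
Suppose all MSOL-polynomials are simple \Cf{r}-finite on $G_n$. Is $G_n$ multi-iterative after a suitable reordering of the vertices?
\end{problem}

The polynomial $p_{tw}$ was built for the purpose of Theorem \ref{th:conv}. The example of the cliques suggests that a familiar polynomial may serve as well.

\begin{problem}
If the Tutte polynomial is \Cf{r}-finite on a multi-iterative family, must the family have bounded tree-width?
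\end{problem}

\end{document}
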